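\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Kb}{\overline{K}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\alb}{alb}

\title[Regularization on abelian fibrations]{Regularization of birational automorphisms of abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

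\begin{document}

\begin{abstract}
We consider a finitely generated group of automorphisms of a torsor under an abelian variety over the function field of an excellent scheme, of any dimension and characteristic. We determine exactly when its action extends to a proper model. We deduce the conjecture of Favre and Kuznetsova on degenerating families of abelian varieties, in which the predicted splitting must be taken up to isogeny. We show that a translation on an elliptic fibration is regularizable if and only if it depends on at most one modulus. Finally, we reduce the regularization problem for an arbitrary birational map preserving an abelian fibration to the same problem on the base.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Regularizable maps}
A birational self-map of a variety is \emph{regularizable} when it is birationally conjugate to an automorphism of a projective variety. On such a model the action on cohomology is compatible with iteration, so a single matrix governs the degrees of all the iterates. A model need not exist: the map $(x,y)\mapsto(x,xy)$ is an automorphism of a torus, but it is not regularizable.

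By a theorem going back to Andr\'e Weil~\cite{Wei}, a map whose iterates have bounded degree is regularizable. For surfaces, Jeffrey Diller and Charles Favre~\cite{DF}, and then J\'er\'emy Blanc and Serge Cantat~\cite{BC}, related regularizability to the growth of degrees. In higher dimension, even a pseudo-automorphism\footnote{A pseudo-automorphism is a birational self-map which is an isomorphism in codimension one.} of a projective variety can fail to be regularizable, and what is known consists mostly of obstructions and examples; see~\cite{BK,BCK,Kuz22}. Several variants of the notion are compared in~\cite{Kuz26}, where ours is called projective regularizability.

\subsection{Families of abelian varieties}\label{sub:FK}
In~\cite{FK}, Favre and Alexandra Kuznetsova study a fibrewise automorphism $f$ of a polarized family of abelian varieties over the complex disc, possibly degenerating at the origin. They prove that $f$ is regularizable if it is a translation, or if the family does not degenerate. They also prove that a regularizable $f$ whose action on $H^1$ has no root of unity as an eigenvalue forces the family not to degenerate. Their method compares degree growth on the general fibre and on the N\'eron model, and it leaves cases open already for abelian surfaces.

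For $f$ fixing the zero section, they conjecture the following: $f$ is regularizable if and only if, after base change, the family splits equivariantly into a non-degenerating factor and a factor on which $f$ has finite order. They also raise the following problems in~\cite[\S1]{FK}.
\begin{enumerate}
\item[(Q1)] Is there a family of elliptic curves over a surface with a translation which is not regularizable?
\item[(Q2)] Over a polydisc, does regularizability along every germ of disc imply regularizability?
\item[(Q3)] Does their criterion hold over other discrete valuation rings?
\item[(Q4)] What happens when $f$ acts on the base with infinite order?
\end{enumerate}

We give a necessary and sufficient condition for regularizability over any excellent base. It proves the conjecture, with the splitting taken up to isogeny (this correction is needed, \textit{cf.} Example~\ref{ex:isogeny}). It also answers (Q1) and (Q2), (Q3) for excellent rings, and (Q4) for algebraic varieties.

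A new obstruction appears when the base has dimension at least two. There, David Holmes showed in~\cite{Hol} that separated N\'eron models usually do not exist, and the non-separated ones constructed in~\cite{HMOP,Poi} can have infinite component groups. We will not use these models. We work over valuation rings instead, which also avoids resolution of singularities.

\subsection{Notation}\label{sub:notation}
The following conventions hold throughout.
\begin{itemize}
\item $S$ is an integral, separated, Noetherian and excellent scheme with function field $K$, and $\Kb$ is an algebraic closure of $K$. Varieties are integral.
\item An \emph{alteration} is a dominant projective morphism $S'\to S$, where $S'$ is normal and integral and its function field $K'$ is a finite extension of $K$ inside $\Kb$. Any two alterations are dominated by a third.
\item $\Val=\Val(S)$ is the set of valuation rings of $\Kb$ having a centre on $S$. Each $V\in\Val$ is henselian, with algebraically closed residue field and divisible value group. It has a centre on every alteration and is the union of the local rings at these centres.
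\item An \emph{abelian torsor} is a torsor $X$ under an abelian variety $A$. Once an origin is chosen in $X(\Kb)$, an automorphism of $X$ reads $x\mapsto u(x)+a$. The group automorphism $u$ of $A$ does not depend on the origin; we call it the \emph{linear part}.
\end{itemize}

\subsection{Plan of the paper, main results}
Section~\ref{sec:gen} collects permanence properties of regularizability.

In Section~\ref{sec:int}, we introduce the terms of the criterion. An abelian variety $A/\Kb$ has a canonical semi-abelian model over each $V\in\Val$, and we write $A(V)\subset A(\Kb)$ for its group of sections. A point is \emph{integral} if it lies in every $A(V)$. We say that $A$ is \emph{non-degenerating} if it extends to an abelian scheme over an alteration. An automorphism $x\mapsto u(x)+a$ is \emph{neutral} when $(u-1)A$ is non-degenerating and $a$ is integral.

In Section~\ref{sec:nodal}, we use nodal curves to show that $A(\Kb)/A(V)$ does not grow under extensions which preserve the value group.

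In Section~\ref{sec:nec}, we deduce that an automorphism of a proper model has a neutral power.

In Section~\ref{sec:main}, we prove the converse and obtain the criterion.

\begin{thm}[\textit{cf.} Theorem~\ref{thm:main}]
Let $X$ be an abelian torsor over $K$ and $\Gamma$ a finitely generated group of $K$-automorphisms of $X$. The following are equivalent:
\begin{enumerate}
\item The action of $\Gamma$ extends to a projective $S$-model of $X$.
\item $\Gamma$ acts regularly on an integral proper $S$-scheme birational to $X$.
\item Each element of $\Gamma$ acts regularly on some such scheme.
\item The neutral elements of $\Gamma$ form a subgroup of finite index.
\end{enumerate}
\end{thm}

The conjecture of Favre and Kuznetsova is the case $S=\spec\C\{t\}$ of the next statement.

\begin{cor}[\textit{cf.} Corollary~\ref{cor:FK}]
Let $f$ be an automorphism of the variety underlying an abelian variety $A/K$, with linear part $u$. Suppose that $f(0)=0$ or that $\dim S=1$. Then $f$ is regularizable over $S$ if and only if $A_{\Kb}$ is the sum of two $u$-stable abelian subvarieties with finite intersection, such that the first is non-degenerating and $u$ has finite order on the second.
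\end{cor}

For elliptic fibrations, the criterion takes a geometric form.

\begin{thm}[\textit{cf.} Theorem~\ref{thm:elliptic}]
Let $K$ be finitely generated over an algebraically closed field $k$, let $E/K$ be an elliptic curve, and let $a\in E(K)$ have infinite order. The translation by $a$ is regularizable over $k$ if and only if the pair $(E,a)$ depends on at most one modulus.
\end{thm}

For example, the complex Cremona transformation $(x,y,z)\mapsto(y,(y+z)/x,z)$ is not regularizable, although its restriction to each plane $z=\text{constant}$ is.

Section~\ref{sec:base} deals with a birational map $f$ preserving an abelian fibration and inducing an arbitrary map $g$ on the base. After iteration, finite base change and isogeny, the generic fibre becomes a product $B\times C$ defined over the field $K$ of invariants of $g$, where $B$ is non-degenerating and every simple factor of $C$ degenerates.

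\begin{thm}[\textit{cf.} Theorem~\ref{thm:base}]
In this situation, $f$ is regularizable if and only if $g$ is regularizable and some iterate of $f$ acts on the factor $C$ as the translation by an integral point of $C(K)$.
\end{thm}

\section{Generalities about regularization}\label{sec:gen}

\subsection{Definitions}

\begin{defi}
Let a group $\Gamma$ act by $K$-automorphisms on a finitely generated extension $F$ of $K$. A \emph{birational $\Gamma$-model} of $F$ is an integral proper $S$-scheme with function field $F$ on which $\Gamma$ acts by automorphisms. The action is \emph{regularizable over $S$} if it has a birational $\Gamma$-model which is projective over $S$.

If $\Gamma$ acts on a projective $K$-variety $X$, a \emph{$\Gamma$-model} of $X$ is a birational $\Gamma$-model of $K(X)$ with generic fibre $X$. We use the same words for a single automorphism.
\end{defi}

\begin{rem}\label{rem:absolute}
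Suppose that $S$ is a projective variety over a field $k$. Then regularizability over $S$ is equivalent to regularizability over $k$, which is the notion of the introduction. Indeed, a model $Y$ over $k$ may be replaced by the closure of the graph of the invariant rational map $Y\dashrightarrow S$.
\end{rem}

\subsection{Subgroups, factors and finite covers}
The next two lemmas use standard constructions. Compare~\cite{FK} for iterates of one map, and~\cite{BK} for factors of products.

\begin{lem}\label{lem:index}
Let $\Gamma_0\subset\Gamma$ have finite index. If there is a projective $\Gamma_0$-model (resp.\ a projective birational $\Gamma_0$-model), then there is one for $\Gamma$.
\end{lem}

\begin{proof}
Let $Y$ be the given model, and let $\gamma_1=1,\gamma_2,\dots,\gamma_r$ represent $\Gamma_0\backslash\Gamma$. Let $Y'$ be the closure of the image of $(\gamma_1,\dots,\gamma_r)\colon Y\dashrightarrow Y\times_S\dots\times_S Y$. It is birational to $Y$, with the same generic fibre if $\Gamma$ acts regularly on $Y_K$. For $\gamma\in\Gamma$, write $\gamma_i\gamma=\delta_i\gamma_{j(i)}$ with $\delta_i\in\Gamma_0$. The automorphism $(y_i)\mapsto(\delta_iy_{j(i)})$ preserves $Y'$ and induces $\gamma$ on it.
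\end{proof}

\begin{lem}\label{lem:factor}
\leavevmode
\begin{enumerate}
\item Let $F\subset F'$ be a $\Gamma$-equivariant inclusion of finitely generated extensions of $K$. If the action on $F'$ is regularizable over $S$, so is the action on $F$. The converse holds when $F'/F$ is finite.
\item Let $X'\to X$ be a finite, flat and $\Gamma$-equivariant morphism of normal projective $K$-varieties. Then $X$ has a projective $\Gamma$-model if and only if $X'$ has one.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), put $X=\spec F$ and $X'=\spec F'$. When $X'\to X$ is finite, we get a model of $X'$ by normalizing a model of $X$; the normalization is finite because $S$ is excellent.

Conversely, let $Y'$ be a projective model of $X'$, and let $Z\subset Y'\times_SX$ be the schematic image of $X'$. It is flat over $X$, so it defines an equivariant morphism $h\colon X\to\Hilb_{Y'/S}$. The closure $Y$ of its image is projective over $S$ and stable under $\Gamma$.

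In case (2), faithful flatness shows that a point $T\to X$ is determined by the subscheme $X'\times_XT$ of $X'\times_KT$. So $h$ is a monomorphism. As $X$ is proper over $K$, we get $Y_K=X$.

In case (1), let $F_0\subset F$ be the function field of $Y$. Then $Z=Z_0\otimes_{F_0}F$ for a closed subscheme $Z_0$ of $Y'\times_S\spec F_0$. The scheme $Z$ is integral with function field $F'$. The same is true of $Z_0$, since $Z\to Y'$ factors through it. Therefore the multiplication map $F'\otimes_{F_0}F\to F'$ is injective. So is $F\otimes_{F_0}F\to F$, which means that $F_0=F$.
\end{proof}

\section{Integral points and neutral automorphisms}\label{sec:int}

\subsection{Semi-abelian models}
We will use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item Over a normal integral Noetherian scheme, a homomorphism between the generic fibres of two semi-abelian schemes extends uniquely, and abelian schemes are projective.
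\item Every abelian variety over $\Kb$ extends to a semi-abelian scheme over some alteration. Every smooth projective curve of genus at least $2$ over $\Kb$ extends to a stable curve over some alteration.
\item If $\cC/T$ is a proper nodal curve, then $\pic^0_{\cC/T}$ is a semi-abelian scheme. It is the open subgroup of $\pic_{\cC/T}$ of line bundles having degree $0$ on all components of all geometric fibres.
\item Let $A/\Kb$ be a principally polarized abelian variety. Over some alteration $S'$, there are a semi-abelian model $G$ of $A$ and a flat projective scheme $P$ with an action of $G$, such that $P_{K'}$ is $G_{K'}$ with its action by translation.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Proposition I.2.7]{FC} and \cite[Th\'eor\`eme XI.1.4]{Ray}. For (2), see~\cite{Del}, and for (3), see \cite[9.2/13 and 9.4/1]{BLR}.

For (4), the variety $A$ with a theta divisor is a point of Alexeev's stack of stable semiabelic pairs. This stack is proper over $\Z$ with finite diagonal (\cite[\S5.10]{Ale}; see also \cite[Chapter 3]{Ols}). It carries a semi-abelian scheme acting on a flat projective family. It has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}, so by Chow's lemma any $\Kb$-point extends over an alteration.
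\end{proof}

Let $A/\Kb$ be an abelian variety and $G/S'$ a semi-abelian model over an alteration. For $V\in\Val$, put $A_V=G\times_{S'}\spec V$. By Theorem~\ref{thm:known}(1), it is independent of the choices and functorial in $A$. We write $T_V(A)$ for the maximal torus of its closed fibre, and $A(W)=A_V(W)$ for a $V$-algebra $W$.

A nodal curve $\cC/V$ with smooth generic fibre descends to a local ring of an alteration. So, if $J$ is the Jacobian of $\cC_{\Kb}$, parts (1) and (3) of the theorem give
\begin{equation}\label{eq:pic}
J_V=\pic^0_{\cC/V}.
\end{equation}
If $K'\subset K_1\subset K_2$ are fields and $W$ is a valuation ring of $K_2$ with a centre on $S'$, then
\begin{equation}\label{eq:meet}
G(W)\cap G(K_1)=G(W\cap K_1).
\end{equation}
This is checked on an affine open subset of $G$ containing the image of $\spec W$.

\subsection{Integral points}

\begin{defi}
A point of $A(\Kb)$ is \emph{integral} if it lies in $A(V)$ for all $V\in\Val$. Integral points form a subgroup, which is respected by homomorphisms. We write $x\equiv y$ when $x-y$ is integral.
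\end{defi}

\begin{lem}\label{lem:integral}
Let $a\in A(\Kb)$.
\begin{enumerate}
\item The point $a$ is integral if and only if it extends to a section of the semi-abelian model over some alteration.
\item If each $A(V)$ contains a positive multiple of $a$, then some positive multiple of $a$ is integral.
\item If $\dim S\leq1$, then some positive multiple of $a$ is integral.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a semi-abelian model $G/S'$ with $a\in G(K')$.

(1) If $a$ is integral, its closure in $G$ is proper over $S'$, by~\eqref{eq:meet} and the valuative criterion \cite[II, 7.3.10]{EGA}. By Chow's lemma, this closure is dominated by an alteration. The converse is clear.

(2) Let $U_n=\{V\in\Val: na\in A(V)\}$. The point $na$ extends to a $V$-point of a given affine open subset of $G$, lying over an affine open $\spec R\subset S$, if and only if $V$ contains $R$ and finitely many given elements of $\Kb$. So $U_n$ is open for the Zariski topology on $\Val$, which is quasicompact \cite[VI, \S17]{ZS}. The $U_n$ cover $\Val$ and $U_n\subset U_{mn}$, so one of them equals $\Val$.

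(3) Here $G$ is the identity component of the N\'eron model \cite[7.4/3]{BLR}. The latter is of finite type, and $a$ extends to a section of it.
\end{proof}

\begin{rem}
If $S'$ is regular, the integral points of $G(K')$ are simply the elements of $G(S')$. Indeed, the closure of an integral point is proper over $S'$ with no rational curves in its fibres, so it has a section by \cite[Proposition 6.2]{GLL}. We will not need this.
\end{rem}

\begin{lem}\label{lem:nondeg}
For an abelian variety $A/\Kb$, the following are equivalent:
\begin{enumerate}
\item $T_V(A)=0$ for all $V\in\Val$.
\item $A$ extends to an abelian scheme over an alteration.
\item Every point of $A(\Kb)$ is integral.
\end{enumerate}
When they hold, we call $A$ \emph{non-degenerating}. This property passes to products, quotients and abelian subvarieties.
\end{lem}

\begin{proof}
Every point of an alteration is the centre of some $V$. So under (1) a semi-abelian model has proper fibres, and it is proper by \cite[IV, 15.7.10]{EGA}. Clearly (2) implies (3). Assume (3), and let $\ell$ be a prime invertible in $V$. As $A_V[\ell]$ is \'etale and separated, the closed fibre of $A_V$ has $\ell^{2\dim A}$ points killed by $\ell$. Hence $T_V(A)=0$.

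Condition (3) passes to products and quotients, and every abelian subvariety of $A$ is a quotient of $A$.
\end{proof}

Let $A^+$ be the sum of the simple non-degenerating abelian subvarieties of $A$, and $A^-$ the sum of the other simple abelian subvarieties. Both are stable under all endomorphisms. By Poincar\'e reducibility, an abelian subvariety is non-degenerating if and only if it lies in $A^+$, and the map
\begin{equation}\label{eq:split}
A\longrightarrow B\times C,\qquad B=A/A^-,\quad C=A/A^+,
\end{equation}
is an isogeny. Here $B$ is non-degenerating, and $C$ has no nonzero non-degenerating abelian subvariety or quotient. Every automorphism of the variety $A$ descends to $B$ and to $C$.

\subsection{Neutral automorphisms}

\begin{defi}
An automorphism $f$ of an abelian torsor $X$ is \emph{neutral} if $f(x)-x$ is integral for every $x\in X(\Kb)$.
\end{defi}

In other words, $f$ acts trivially on each set $X(\Kb)/A(V)$. So the neutral automorphisms form a subgroup.

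\begin{lem}\label{lem:neutral}
Write $f(x)=u(x)+a$. If $(u-1)A$ is non-degenerating, then
\begin{equation}\label{eq:drift}
f^n(x)-x\equiv na\qquad\text{for all } x\in A(\Kb)\text{ and }n\geq1.
\end{equation}
Moreover, $f$ is neutral if and only if $(u-1)A$ is non-degenerating and $a$ is integral.
\end{lem}

\begin{proof}
Put $A'=(u-1)A$. If $A'$ is non-degenerating, then $f(y)-y\equiv a$ for all $y$. This gives~\eqref{eq:drift} and the ``if'' part. If $f$ is neutral, then $a$ and all points of $A'$ are integral in $A$. Choose $p\colon A\to A'$ restricting to an isogeny on $A'$. Every point of $A'=p(A')$ is then integral in $A'$, so $A'$ is non-degenerating.
\end{proof}

\section{Nodal curves over valuation rings}\label{sec:nodal}

Fix $V\in\Val$. Let $\Omega$ be an algebraically closed extension of $\Kb$, and let $W$ be a valuation ring of $\Omega$ with $W\cap\Kb=V$. We assume that $W$ \emph{has the same value group as $V$}.

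The proof of the next lemma uses the type of a section through a node and the blow-up of a nodal curve in a section, both taken from \cite[Definition 5.6 and Lemma 6.5]{Poi}. We repeat the local computation because $V$ is not Noetherian.

\begin{lem}\label{lem:types}
Let $\cC/V$ be a proper nodal curve with smooth connected generic fibre, and let $J$ be the Jacobian of $\cC_{\Kb}$. For every $p\in\cC(W)$, there exists $q\in\cC(V)$ such that $[p]-[q]\in J(W)$.
\end{lem}

\begin{proof}
We will find $q$ and a nodal model $\cC'/V$ of $\cC_{\Kb}$ on which $p$ and $q$ specialize to smooth points of the same component of the closed fibre. This suffices: the line bundle $\cO(p-q)$ on $\cC'_W$ then has degree $0$ on each component of the closed fibre, so it is a $W$-point of $\pic^0_{\cC'/V}$, which is $J_V$ by~\eqref{eq:pic}.

If $p$ specializes to a smooth point, take $\cC'=\cC$ and obtain $q$ from Hensel's lemma. Suppose that $p$ specializes to a node $z$. By \cite[Tag 0CBY]{Stacks}, $z$ has an \'etale neighbourhood in common with the origin of
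\[
N=\spec V[x,y]/(xy-\Delta),
\]
for some nonzero $\Delta$ in the maximal ideal of $V$. As $V$ and $W$ are henselian, their points through $z$ correspond to their points through the origin of $N$. Write $p=(\alpha',\beta')$ with $\alpha'\beta'=\Delta$. By the assumption on value groups, $\alpha'=\lambda\alpha$ with $\alpha\in V$ and $\lambda\in W^\times$. Put $\beta=\Delta/\alpha$. Both $\alpha$ and $\beta$ lie in the maximal ideal of $V$.

Let $q$ be the section $(\alpha,\beta)$, and let $\cC'$ be the blow-up of $\cC$ in the section $(\beta,\alpha)$. Near this section, $\cC'$ is described by the blow-up of $N$ in the ideal $(x-\beta,y-\alpha)$. Set
\[
\theta=-\frac{y-\alpha}{x-\beta}=\frac{\alpha}{x}=\frac{y}{\beta}.
\]
The two charts of the blow-up are the spectra of
\[
V[x,\theta]/(x\theta-\alpha)\qquad\text{and}\qquad V[y,\theta^{-1}]/(y\theta^{-1}-\beta).
\]
So $\cC'$ is a nodal model, in which $z$ is replaced by a projective line with coordinate $\theta$ and nodes at $\theta=0,\infty$. We have $\theta(q)=1$ and $\theta(p)=\lambda^{-1}$, so $p$ and $q$ specialize to smooth points of this line.
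\end{proof}

\begin{prop}\label{prop:components}
For every abelian variety $A/\Kb$, we have $A(\Omega)=A(\Kb)+A(W)$.
\end{prop}

\begin{proof}
The statement passes to quotients. So we may assume that $A$ is the Jacobian of a curve of genus at least $2$. This curve has a stable model $\cC/V$ by Theorem~\ref{thm:known}(2). The group $A(\Omega)$ is generated by differences of points of $\cC(\Omega)=\cC(W)$, and we apply Lemma~\ref{lem:types}.
\end{proof}

\section{Automorphisms of proper models}\label{sec:nec}

In this section, $f$ is an automorphism of an abelian torsor $X/K$ of dimension $d$, and $Y$ is a birational $f$-model of $K(X)$, not necessarily projective. We will show that $f$ has a neutral power.

We may replace $S$ by an alteration and $Y$ by the dominant component of its base change, since this does not change $\Val$. So we assume that $S$ is normal and that $X=A$ has a semi-abelian model $G/S$. Let $u$ be the linear part of $f$.

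\subsection{Periodic classes}

\begin{prop}\label{prop:periodic}
For every $V\in\Val$, there exist $m\geq1$ and $x\in A(\Kb)$ such that $f^m(x)-x\in A(V)$.
\end{prop}

\begin{proof}
Put $F=\Kb(A)$, and let $Y_V$ be the closure of $\spec F$ in $Y\times_S\spec V$, with its reduced structure. It is integral and proper over $V$, so its closed fibre is nonempty of pure dimension $d$ \cite[IV, 14.3.10]{EGA}. Let $\mathcal W$ be the set of valuation rings of $F$ centred at a generic point of this fibre. It is nonempty, $f$ permutes it, and all its elements extend $V$.

Let $\eta$ be such a generic point. Pick $z_1,\dots,z_d\in\cO_{Y_V,\eta}$ whose residues are algebraically independent over the residue field of $V$. For any valuation centred at $\eta$, the value of a polynomial in the $z_i$ is the least value of its coefficients. So the $z_i$ form a transcendence basis of $F/\Kb$, and the valuation extends the Gauss valuation of $\Kb(z_1,\dots,z_d)$. As $F$ is finite over this field, $\mathcal W$ is finite. Moreover, the value group of $V$ is divisible and has finite index in that of each element of $\mathcal W$, so these groups are equal.

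Choose $W_0\in\mathcal W$ and $m\geq1$ such that $f^m$ preserves $W_0$. Extend $W_0$ to a valuation ring $W$ of an algebraic closure $\Omega$ of $F$; the value group is unchanged. All such extensions are conjugate over $F$, so the automorphism $(f^m)^*$ of $F$ extends to an automorphism $\sigma$ of $\Omega$ preserving $W$. Then $\sigma$ acts on the group $A(\Omega)$, fixes $A(\Kb)$ pointwise and preserves $A(W)$. The generic point $\xi\in A(F)$ satisfies $\sigma(\xi)=f^m(\xi)$.

By Proposition~\ref{prop:components}, $\xi=x+e$ with $x\in A(\Kb)$ and $e\in A(W)$. Therefore
\[
x+\sigma(e)=f^m(x)+u^m(e).
\]
So $f^m(x)-x$ lies in $A(W)\cap A(\Kb)$, which is $A(V)$ by~\eqref{eq:meet}.
\end{proof}

\subsection{The action on tori}
As in~\cite{FK}, we now look at the automorphism induced on a semi-abelian fibre. In place of degree growth, we use a variant of the classical fact that a unit is determined, up to a constant, by its divisor on a normal compactification.

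\begin{lem}\label{lem:field}
Let $H$ be a semi-abelian variety over an algebraically closed field, with maximal torus $T$. Let $\varphi$ be the composite of a group automorphism $v$ of $H$ and a translation. If $\varphi$ acts regularly on a proper variety $Z$ birational to $H$, then $v|_T$ has finite order.
\end{lem}

\begin{proof}
Let $\pi\colon H\to H/T$ be the projection. Replacing $Z$ by the normalized graph of $\pi$, we may assume that $Z$ is normal and that $\pi$ induces an equivariant morphism $\rho\colon Z\to H/T$.

Let $\chi$ be a character of $T$. Since $\pi$ is a Zariski locally trivial torsor, there is a nonzero rational function $\phi$ on $H$ with $\phi(t+h)=\chi(t)\phi(h)$ for $t\in T$. Its divisor on $H$ is $\pi^*E$ for a unique divisor $E$ on $H/T$. Put
\[
D_\chi=\operatorname{div}_Z(\phi)-\rho^*E.
\]
Two choices of $\phi$ differ by a function on $H/T$, so the Weil divisor $D_\chi$ depends only on $\chi$. The map $\chi\mapsto D_\chi$ is a homomorphism, and $D_{\chi\circ v}=\varphi^*D_\chi$.

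This homomorphism is injective. Indeed, if $D_\chi=0$, then $\phi$ has no pole on the generic fibre of $\rho$, which is normal and proper. So $\phi$ is algebraic over the function field of $H/T$, hence belongs to it, and $\chi$ is trivial.

The character group is finitely generated, so only finitely many prime divisors appear in the $D_\chi$. They are permuted by $\varphi$. A power of $\varphi$ fixes all of them, and the same power of $v$ fixes every $\chi$.
\end{proof}

\begin{prop}\label{prop:torus}
For every $V\in\Val$, the automorphism $u$ has finite order on $T_V(A)$.
\end{prop}

\begin{proof}
The claim depends only on the centre $s\in S$ of $V$, which we may assume is not the generic point. Some discrete valuation ring of $K$ dominates $\cO_{S,s}$ \cite[II, 7.1.7]{EGA}, so we may assume that $V\cap K$ is discrete.

Take $m$ and $x$ as in Proposition~\ref{prop:periodic}. Let $K_1/K$ be a finite extension over which $x$ is defined. Then $R=V\cap K_1$ is a discrete valuation ring; call $\kappa$ its residue field. With $x$ as origin, $f^m$ becomes
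\[
\varphi\colon y\longmapsto u^m(y)+b,\qquad b=f^m(x)-x\in G(R).
\]
So $\varphi$ is an automorphism of $G_R$. It preserves the discrete valuation $w$ of $K_1(A)$ attached to the closed fibre $H$ of $G_R$.

We now produce a proper model of $H$ on which $\varphi$ acts. Let $Y_R$ be the reduced dominant component of $Y\times_S\spec R$, and let $\eta$ be the centre of $w$ on it. Choose $z_1,\dots,z_d$ in the ring of $w$ whose residues form a transcendence basis of $\kappa(H)/\kappa$. Write $z_i=c_i/c$ with $c_i,c\in\cO_{Y_R,\eta}$. Let $\mathfrak a\subset\cO_{Y_R}$ be the valuation ideal of functions whose value is at least $w(c)$, with no condition on open sets not containing $\eta$. It is coherent and $\varphi$-stable, so $\varphi$ acts on its blow-up.

At the centre of $w$ on this blow-up, $\mathfrak a$ is generated by an element of value $w(c)$, hence by $c$. So the $z_i$ are regular there. The closure $Z_0$ of this centre is thus a $\varphi$-stable proper $\kappa$-variety, and $\kappa(H)$ is a finite extension of its function field. The normalization of $Z_0\otimes\bar\kappa$ in $\bar\kappa(H)$ is a proper variety birational to $H_{\bar\kappa}$ on which $\varphi$ acts. Since $H$ is a base change of $G_s$, Lemma~\ref{lem:field} concludes the proof.
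\end{proof}

\begin{cor}\label{cor:power}
Some positive power of $f$ is neutral.
\end{cor}

\begin{proof}
Choose $m\geq1$ such that $A'=(u^m-1)A$ has minimal dimension. For every $n\geq1$, the image of $u^{mn}-1$ lies in $A'$, so it equals $A'$.

Let $V\in\Val$. By Proposition~\ref{prop:torus}, there is an $n$ such that the composite
\[
T_V(A)\xrightarrow{\,u^{mn}-1\,}T_V(A')\longrightarrow T_V(A)
\]
is zero. By Poincar\'e reducibility, the first map is surjective and the second has finite kernel. So $T_V(A')=0$, and $A'$ is non-degenerating.

Replace $f$ by $f^m$, and put $a=f(0)$. By~\eqref{eq:drift} and Proposition~\ref{prop:periodic}, each $A(V)$ contains a positive multiple of $a$. By Lemma~\ref{lem:integral}(2), $na$ is integral for some $n\geq1$. Then $f^n$ is neutral by~\eqref{eq:drift}.
\end{proof}

\section{Regularization over a fixed base}\label{sec:main}

\subsection{The criterion}

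\begin{thm}\label{thm:main}
Let $X$ be an abelian torsor over $K$ and $\Gamma$ a finitely generated group of $K$-automorphisms of $X$. The following are equivalent:
\begin{enumerate}
\item $X$ has a projective $\Gamma$-model over $S$.
\item $K(X)$ has a birational $\Gamma$-model over $S$.
\item For each $\gamma\in\Gamma$, $K(X)$ has a birational $\gamma$-model over $S$.
\item The neutral elements of $\Gamma$ form a subgroup of finite index.
\end{enumerate}
\end{thm}

\begin{rem}
The birational automorphisms of a complex projective variety act on the base of its Iitaka fibration through a finite group \cite[Theorem 14.10]{Uen}. Suppose that the generic fibre is birational to an abelian torsor, as is the case when the Kodaira dimension is one less than the dimension. Then Theorem~\ref{thm:main}, with Remark~\ref{rem:absolute} and Lemma~\ref{lem:index}, characterizes all regularizable finitely generated groups of birational automorphisms.
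\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are trivial. Choose an origin in $X(\Kb)$, write $\gamma(x)=u_\gamma(x)+a_\gamma$, and let $A_{\Kb}\to B\times C$ be the isogeny~\eqref{eq:split}.

Assume (3). By Corollary~\ref{cor:power}, each $\gamma$ has a neutral power. So $u_\gamma$ has finite order on $C$, by Lemma~\ref{lem:neutral}. The group automorphisms of $C$ act faithfully on the lattice $\End(C)$, and a torsion subgroup of $\mathrm{GL}_r(\Z)$ is finite. Hence the subgroup $\Gamma_1$ of those $\gamma$ for which $u_\gamma$ is trivial on $C$ has finite index. In particular, it is finitely generated.

For $\gamma\in\Gamma_1$, the image of $u_\gamma-1$ lies in $A^+$, so $\gamma(x)-x\equiv a_\gamma$ for all $x$. Thus $\gamma\mapsto a_\gamma$ is a homomorphism from $\Gamma_1$ to the quotient of $A(\Kb)$ by its integral points, and its kernel is the group of neutral elements. Its image is a finitely generated torsion abelian group, hence finite. This proves (4).

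Assume (4), and let $\Gamma_0$ be the finitely generated group of neutral elements. It acts on $C$ through translations by integral points. The same is true on a principally polarized quotient $C'$ of $C$ by a finite subgroup scheme. By Theorem~\ref{thm:known} and Lemmas~\ref{lem:integral} and~\ref{lem:nondeg}, there is an alteration $S'$ such that:
\begin{itemize}
\item the origin and the isogeny $A\to B\times C'$ are defined over $K'$;
\item $B$ extends to a projective abelian scheme $\mathcal B/S'$;
\item $C'$ has models $G$ and $P$ as in Theorem~\ref{thm:known}(4);
\item for $\gamma$ in a finite generating set of $\Gamma_0$, the images of $a_\gamma$ in $B$ and $C'$ extend to sections of $\mathcal B$ and $G$.
\end{itemize}
The linear parts extend to automorphisms of $\mathcal B$ by Theorem~\ref{thm:known}(1). So $\Gamma_0$ acts on $\mathcal B\times_{S'}P$. This is a projective $\Gamma_0$-model over $S$ of $B\times_{K'}C'$, viewed as a $K$-variety. Applying Lemma~\ref{lem:factor}(2) to the finite flat morphisms
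\[
B\times_{K'}C'\longleftarrow X_{K'}\longrightarrow X,
\]
we obtain a projective $\Gamma_0$-model of $X$. Lemma~\ref{lem:index} gives (1).
\end{proof}

\subsection{The conjecture of Favre and Kuznetsova}

\begin{cor}\label{cor:FK}
Let $X$ be a torsor under an abelian variety $A/K$, and let $f$ be an automorphism of $X$ with linear part $u$. Suppose that $f$ fixes a point of $X(\Kb)$ or that $\dim S\leq1$. The following are equivalent:
\begin{enumerate}
\item $f$ extends to a proper (equivalently, projective) model of $X$.
\item $(u^m-1)A$ is non-degenerating for some $m\geq1$.
\item $A_{\Kb}$ is the sum of two $u$-stable abelian subvarieties with finite intersection, such that the first is non-degenerating and $u$ has finite order on the second.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, (1) holds if and only if $f$ has a neutral power. This implies (2). Conversely, assume (2), and write $f^m(x)=u^m(x)+a$. Either we can choose the origin so that $a=0$, or $a$ has an integral multiple by Lemma~\ref{lem:integral}(3). In both cases, $f$ has a neutral power by~\eqref{eq:drift}.

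Under (2), the non-degenerating subvariety $(u^m-1)A^-$ of $A^-$ is zero, so $A^+$ and $A^-$ are as in (3). Clearly (3) implies (2).
\end{proof}

By relative GAGA, germs of projective families over the disc, and their morphisms, are the same as projective schemes over the excellent ring $\C\{t\}$ and their morphisms. The alterations of $\spec\C\{t\}$ are the base changes $t\mapsto t^n$, and functorial resolution makes any model smooth. So Corollary~\ref{cor:FK} contains the conjecture recalled in Subsection~\ref{sub:FK}, with the splitting taken up to isogeny. One cannot ask for a direct product.

\begin{ex}\label{ex:isogeny}
Over the disc, let $E$ be a constant elliptic curve and $E'$ a Tate curve. Pick points $p\in E^2$ and $p'\in E'$ of order $2$. The matrix $M=\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$ fixes $p$, so $M\times\mathrm{id}$ descends to $A=(E^2\times E')/\langle(p,p')\rangle$. It is regularizable by Corollary~\ref{cor:FK}. No eigenvalue of $M$ is a root of unity, so the only subvarieties as in (3) are the images of $E^2$ and $E'$. These meet nontrivially.
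\end{ex}

\begin{rem}
Let $S$ be the spectrum of an excellent discrete valuation ring, and suppose that no eigenvalue of $u$ on $\ell$-adic $H^1$ is a root of unity. Then every $u^m-1$ is an isogeny. So $f$ extends to a proper model if and only if $A$ has potentially good reduction. This answers (Q3) for such rings.
\end{rem}

\subsection{Translations on elliptic fibrations}
Over a base of dimension two, Lemma~\ref{lem:integral}(3) fails.

\begin{ex}\label{ex:tate}
Let $R$ be $k[[s,t]]$ for a field $k$, or $\C\{s,t\}$, and put $S=\spec R$. Let $E$ be the Tate curve with parameter $q=st$. The smooth locus $G$ of its Weierstrass model is a semi-abelian model. Let $a$ be the image of $s$ under the Tate parametrization~\cite{Tat}. Its coordinates are power series in $s$ and $q/s=t$, so $a\in E(K)$.

Fix an irrational number $0<\alpha<1$. Let $V\in\Val$ extend the monomial valuation giving $s$ and $t$ the values $\alpha$ and $1-\alpha$. Over the completion, the Tate parametrization identifies the sections of $G$ with the units. So $na\in E(V)$ would force $s^n$ to be a unit times a power of $q$, that is, $n\alpha\in\Z$. Hence no positive multiple of $a$ is integral, and the translation by $a$ has no proper birational model over $S$.

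In analytic terms, multiplication by $s$ on the family $\C^\times/(st)^{\Z}$ is not regularizable near the origin of the bidisc. By Corollary~\ref{cor:FK}, it is regularizable along every germ of disc not contained in $\{st=0\}$. So the answer to (Q1) is yes, and the answer to (Q2) is no.
\end{ex}

Now let $k\subset K$ be an algebraically closed field. An elliptic curve $E/K$ with a point $a\in E(K)$ of infinite order has a unique Tate normal form
\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad a=(0,0),\qquad b,c\in K.
\]
The \emph{number of moduli} of $(E,a)$ is the transcendence degree of $k(b,c)$ over $k$.

\begin{thm}\label{thm:elliptic}
Suppose that $K$ is finitely generated over $k$, and let $X$ be a torsor under $E$. The translation by $a$ on $X$ is regularizable over $k$ if and only if $(E,a)$ has at most one modulus.
\end{thm}

\begin{proof}
Put $K_0=k(b,c)$, and let $S_0$ be a projective $k$-variety with function field $K_0$. First, let $S$ be any $k$-scheme as in Subsection~\ref{sub:notation} whose function field contains $K_0$. Each alteration of $S_0$ receives a morphism from an alteration of $S$, along which semi-abelian models pull back. So, by~\eqref{eq:meet}, for $V\in\Val(S)$ we have
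\[
na\in E(V)\iff na\in E(V\cap\overline{K_0}).
\]
Therefore, if $na$ is integral over $S_0$, it is integral over $S$. The converse holds when $S$ is projective over $k$, since the restriction map $\Val(S)\to\Val(S_0)$ is then surjective.

By Remark~\ref{rem:absolute} and Theorem~\ref{thm:main}, the translation is thus regularizable if and only if $a$ has a positive multiple which is integral over $S_0$. This holds if $\dim S_0\leq1$, by Lemma~\ref{lem:integral}(3).

Apply the first paragraph to the pair of Example~\ref{ex:tate} over $k[[s,t]]$. Its point has no positive integral multiple over the corresponding $S_0$, so this pair has two moduli. All pairs with two moduli give the same pair over the rational function field $K_0=k(b,c)$. Hence none of them gives a regularizable translation.
\end{proof}

\begin{ex}
Over $\C$, consider the Lyness map with its parameter as a third variable:
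\[
f(x,y,z)=\Bigl(y,\frac{y+z}{x},z\Bigr).
\]
It preserves $z$ and $h=(x+1)(y+1)(x+y+z)/(xy)$, and it is a translation of an elliptic curve over $\C(z,h)$. By \cite[\S2]{GMX}, the substitution $h=-b/c^2$, $z=(c^2+c-b)/c^2$ identifies this pointed curve with the Tate normal form. There are two moduli, so $f$ is not regularizable. Its restriction to each plane $z=\text{constant}$ is regularizable by Corollary~\ref{cor:FK}.
\end{ex}

\section{Maps acting on the base}\label{sec:base}

In this section, $k$ is algebraically closed and regularizability is taken over $k$. Integral points over a finitely generated extension of $k$ are defined with respect to any projective model of it; the set $\Val$ does not depend on the model.

Let $L/k$ be finitely generated, $g$ a $k$-automorphism of $\spec L$, $X$ a torsor under an abelian variety $A/L$, and $f$ an automorphism of the scheme $X$ lying over $g$. Birational maps between abelian torsors are isomorphisms, so every birational map preserving an abelian fibration is of this form.

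\subsection{Reduction to a product}
By Lemmas~\ref{lem:index} and~\ref{lem:factor}(1), the following operations change the regularizability of neither $f$ nor $g$:
\begin{itemize}
\item passing to an iterate;
\item base change to a finite extension of $L$ to which $g$ lifts;
\item dividing $X$ by a finite subgroup scheme of $A$ preserved by $f$.
\end{itemize}

\begin{lem}\label{lem:product}
After such operations, $L$ is a regular extension of the fixed field $K$ of $g$, and $X=\spec L\times_KB\times_KC$ for abelian varieties $B,C$ over $K$ as in~\eqref{eq:split}. Moreover,
\begin{equation}\label{eq:form}
f(w,x,y)=\bigl(g(w),\,u(x)+\alpha(w),\,v(y)+\beta(w)\bigr),
\end{equation}
where $u,v$ are group automorphisms of $B,C$, and $\alpha\in B(L)$, $\beta\in C(L)$.
\end{lem}

\begin{proof}
If $n$ kills the class of $X$, then $X/A[n]$ is a trivial torsor. So we may assume that $X=A$. The linear part of $f$ is an isomorphism $A\simeq g^*A$. Hence $g$ lifts to $L(A[\ell])$, where $\ell\geq3$ is a prime invertible in $k$, and we may assume that $A$ has a level $\ell$ structure. Together with a polarization, it defines an $L$-point $\mu$ of a fine moduli scheme \cite[Chapter 7]{MFK}.

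Each point $\mu\circ g^i$ corresponds to $A$ with some level structure and some polarization of the same degree. Up to isomorphism, there are finitely many of these, by a theorem of Narasimhan and Nori (see \cite[Theorem 18.1]{Mil}). So, after iteration, $\mu\circ g=\mu$. Then $A=A_0\otimes_KL$ for an abelian variety $A_0$ over the fixed field $K$.

The fixed fields of the iterates of $g$ are algebraic over $K$, and one of them is the algebraic closure of $K$ in $L$. So we may assume that $K$ is algebraically closed in $L$. A field is separable over the fixed field of any group of automorphisms \cite[V, \S15]{Bou}. Hence $L/K$ is regular, and all endomorphisms of $A$ are defined over $K$ by Chow's theorem \cite[II, \S1]{Lan}.

Finally, replace $K$ by a finite extension $K_1$, and $L$ by $L\otimes_KK_1$, so that the isogeny~\eqref{eq:split} for $A_0$ is defined over $K$. Divide by its kernel. There are no nonzero homomorphisms between $B$ and $C$, which gives~\eqref{eq:form}.
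\end{proof}

\subsection{A criterion in terms of the base}
The next lemma gives a necessary condition for the regularizability of any birational map with invariant functions.

\begin{lem}\label{lem:albanese}
Let $K/k$ be finitely generated, and let $\psi$ be a regularizable birational self-map of a geometrically integral $K$-variety $M$. Let $r\colon M\dashrightarrow Z$ be a rational map to an abelian variety over $K$, such that the differences of points of its image generate $Z$. If $h$ is an automorphism of the variety $Z$ with $r\circ\psi=h\circ r$, then $h$ has a neutral power.
\end{lem}

\begin{proof}
Write $h(z)=u(z)+a$, and put $h_N(z)=u(z)+Na$. The diagonal action of $\psi$ on the $N$-fold product $M^N$ over $K$ is regularizable: take the dominant component of the fibre power of a model over $S$. For large $N$, the map $(m_i)\mapsto\sum r(m_i)$ is dominant, and it intertwines this action with $h_N$. So $h_N$ is regularizable by Lemma~\ref{lem:factor}(1). Since $[N]\circ h=h_N\circ[N]$, the same lemma shows that $h$ is regularizable. We conclude by Corollary~\ref{cor:power}.
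\end{proof}

\begin{thm}\label{thm:base}
Let $f$ be as in Lemma~\ref{lem:product}. Then $f$ is regularizable if and only if the following two conditions hold:
\begin{enumerate}
\item $g$ is regularizable.
\item The last coordinate of some iterate of $f$ is $y+c$, where $c\in C(K)$ is integral.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be a $K$-variety with function field $L$. Over $\Kb$, it has an Albanese map $\alb\colon M\dashrightarrow Z$, whose image generates $Z$ and through which every rational map to an abelian variety factors uniquely \cite[II, \S3]{Lan}. So $g$ induces an automorphism $\bar g$ of the variety $Z$, and $\alpha,\beta$ induce morphisms $\bar\alpha\colon Z\to B$ and $\bar\beta\colon Z\to C$. We may assume that all of these are defined over $K$. Indeed, a finite extension of $K$ does not affect condition (2), since $C(L)\cap C(\Kb)=C(K)$. The map $r=\alb\times\mathrm{id}$ intertwines $f$ with the automorphism
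\[
h(z,x,y)=\bigl(\bar g(z),\,u(x)+\bar\alpha(z),\,v(y)+\bar\beta(z)\bigr)
\]
of $Z\times B\times C$.

Suppose that $f$ is regularizable. Then (1) holds by Lemma~\ref{lem:factor}(1), and some power $h^m$ is neutral by Lemma~\ref{lem:albanese}. Let $u'$ be the linear part of $h^m$. The image of $u'-1$ is non-degenerating, so its projection to $C$ is zero. Hence the last coordinate of $h^m$ is $y+c$, where $c$ is the projection of the integral point $h^m(0)$. This is (2).

Conversely, assume (1) and (2). By Lemma~\ref{lem:albanese}, after iteration, $\bar g$ is neutral and the last coordinate of $h$ is $y+c$ with $c$ integral. All points of $B$ are integral, so $h$ is neutral. By Theorem~\ref{thm:main}, $Z\times B\times C$ has a projective $h$-model $Y_2$. Let $Y_1$ be a projective birational $g$-model of $L$. Consider the rational map $X\dashrightarrow Y_1\times_kY_2$ given by the projection to $\spec L$ and by $r$. It is equivariant, and the closure of its image has function field $L(X)$. This closure is a projective birational $f$-model.
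\end{proof}

\begin{cor}
Suppose that no iterate of $g$ fixes an element of $L\smallsetminus k$. Then $f$ is regularizable if and only if $g$ is. In particular, a birational map which preserves an abelian fibration over a curve and acts on the curve with infinite order is regularizable.
\end{cor}

\begin{proof}
The hypothesis survives finite extensions of $L$, as one sees by taking minimal polynomials. So $K=k$ in Lemma~\ref{lem:product}. Then $C=0$, and condition (2) of Theorem~\ref{thm:base} is empty.
\end{proof}

\begin{thebibliography}{EHKV01}

\bibitem[Ale02]{Ale}
V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann.\ of Math.\ \textbf{155} (2002), 611--708.

\bibitem[BCK14]{BCK}
E.~Bedford, S.~Cantat and K.~Kim, \emph{Pseudo-automorphisms with no invariant foliation}, J.~Mod.\ Dyn.\ \textbf{8} (2014), 221--250.

\bibitem[BK14]{BK}
E.~Bedford and K.~Kim, \emph{Dynamics of (pseudo) automorphisms of 3-space: periodicity versus positive entropy}, Publ.\ Mat.\ \textbf{58} (2014), 65--119.

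\bibitem[BC16]{BC}
J.~Blanc and S.~Cantat, \emph{Dynamical degrees of birational transformations of projective surfaces}, J.~Amer.\ Math.\ Soc.\ \textbf{29} (2016), 415--471.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, Berlin, 1990.

\bibitem[Bou81]{Bou}
N.~Bourbaki, \emph{Alg\`ebre, Chapitres 4 \`a 7}, Masson, Paris, 1981.

\bibitem[Del85]{Del}
P.~Deligne, \emph{Le lemme de Gabber}, Ast\'erisque \textbf{127} (1985), 131--150.

\bibitem[DF01]{DF}
J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer.\ J.\ Math.\ \textbf{123} (2001), 1135--1169.

\bibitem[EHKV01]{EHKV}
D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer.\ J.\ Math.\ \textbf{123} (2001), 761--777.

\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II, IV}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{8} (1961), \textbf{28} (1966).

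\bibitem[FC90]{FC}
G.~Faltings and C.-L.~Chai, \emph{Degeneration of Abelian Varieties}, Springer, Berlin, 1990.

\bibitem[FK23]{FK}
C.~Favre and A.~Kuznetsova, \emph{Families of automorphisms of abelian varieties}, arXiv:2309.13730 (2023).

\bibitem[GLL15]{GLL}
O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math.\ J.\ \textbf{164} (2015), 1187--1270.

\bibitem[GMX10]{GMX}
A.~Gasull, V.~Ma\~nosa and X.~Xarles, \emph{Rational periodic sequences for the Lyness recurrence}, arXiv:1004.5511 (2010).

\bibitem[Hol19]{Hol}
D.~Holmes, \emph{N\'eron models of Jacobians over base schemes of dimension greater than 1}, J.~reine angew.\ Math.\ \textbf{747} (2019), 109--145.

\bibitem[HMOP20]{HMOP}
D.~Holmes, S.~Molcho, G.~Orecchia and T.~Poiret, \emph{Models of Jacobians of curves}, arXiv:2007.10792 (2020).

\bibitem[Kuz22]{Kuz22}
A.~Kuznetsova, \emph{Regularizations of positive entropy pseudo-automorphisms}, arXiv:2201.11689 (2022).

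\bibitem[Kuz26]{Kuz26}
A.~Kuznetsova, \emph{Regularization and algebraic stability of birational automorphisms}, arXiv:2610.02536 (2026).

\bibitem[Lan59]{Lan}
S.~Lang, \emph{Abelian Varieties}, Interscience, New York, 1959.

\bibitem[Mil86]{Mil}
J.\,S.~Milne, \emph{Abelian varieties}, in: \emph{Arithmetic Geometry}, pp.~103--150, Springer, New York, 1986.

\bibitem[MFK94]{MFK}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, Berlin, 1994.

\bibitem[Ols08]{Ols}
M.~Olsson, \emph{Compactifying Moduli Spaces for Abelian Varieties}, Lecture Notes in Math.\ 1958, Springer, Berlin, 2008.

\bibitem[Poi22]{Poi}
T.~Poiret, \emph{N\'eron models of Jacobians over bases of arbitrary dimension}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{6} (2022), Article 17.

\bibitem[Ray70]{Ray}
M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math.\ 119, Springer, Berlin, 1970.

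\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tat95]{Tat}
J.~Tate, \emph{A review of non-Archimedean elliptic functions}, in: \emph{Elliptic Curves, Modular Forms, and Fermat's Last Theorem}, pp.~162--184, International Press, Cambridge, MA, 1995.

\bibitem[Uen75]{Uen}
K.~Ueno, \emph{Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math.\ 439, Springer, Berlin, 1975.

\bibitem[Wei55]{Wei}
A.~Weil, \emph{On algebraic groups of transformations}, Amer.\ J.\ Math.\ \textbf{77} (1955), 355--391.

\bibitem[ZS60]{ZS}
O.~Zariski and P.~Samuel, \emph{Commutative Algebra, Vol.~II}, Van Nostrand, Princeton, 1960.

\end{thebibliography}
\end{document}
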